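\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\elimsup}{ess\,lim\,sup}
\DeclareMathOperator*{\eliminf}{ess\,lim\,inf}

\begin{document}

\title[A short proof of Krylov's $C^{1+\alpha}$ theorem]
{A short proof of Krylov's $C^{1+\alpha}$ theorem for Isaacs
parabolic equations with VMO coefficients}
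\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov showed that the Cauchy--Dirichlet problem for a fully nonlinear
uniformly parabolic equation, whose principal part is measurable in time
and has small mean oscillation in space, has an $L_p$-viscosity solution
of class $C^{1+\alpha}_{\loc}$. We give a short proof in which no
approximating equation has to be solved. Regularity comes from a
compactness argument that needs no limit equation, and existence comes
from Perron's method. The proof also shows that the estimate holds for
every $L_{d+1}$-viscosity solution and that the principal part need not
be homogeneous.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq}
\partial_t v+H[v]:=\partial_t v(z)+H\big(v(z),Dv(z),D^2v(z),z\big)=0,
\end{equation}
where $z=(t,x)\in\bR^{d+1}$, and $Dv$ and $D^2v$ are the gradient and the
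Hessian of $v$ in $x$. The function $H(s,q,M,z)$ is given for $s\in\bR$,
$q\in\bR^d$, $z\in\bR^{d+1}$, and $M$ in the space $\bS$ of symmetric
$d\times d$ matrices. It is uniformly elliptic, but need not be convex or
concave in $M$. Our purpose is to give a simpler proof of the main theorem
of Krylov \cite{Kr14}, by which boundary value problems for \eqref{eq}
have $L_p$-viscosity solutions with H\"older continuous gradient.

H\"older estimates of the gradient for nonconvex elliptic equations go
back to Trudinger \cite{Tr} and Caffarelli \cite{Ca}, and were extended by
\'Swi\c{e}ch \cite{Sw}. The parabolic versions are due to Wang \cite{Wa}
and to Crandall, Kocan, and \'Swi\c{e}ch \cite{CKS}. They require the
oscillation of the principal part to be small in both $t$ and $x$, and
$H$ to be Lipschitz in $q$. The latter condition is also imposed in the
existence theory of \cite{CKLS}.

In \cite{Kr14} the principal part is only measurable in $t$, and $H$ is
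only uniformly continuous in $(s,q)$. The proof starts from the strong
solvability of the cut-off equations $\partial_tv+\max(H[v],P[v]-K)=0$,
with a special convex $P$, which is the main result of \cite{Kr13}. It
then uses a minimax representation of the principal part, a quantitative
comparison of two boundary value problems, an absorption of H\"older
seminorms, and two passages to the limit. Krylov later gave another
argument \cite{Kr17}, based on differentiation in a parameter, for a
related class of equations. There the principal part may depend on $v$,
but its oscillation in $x$ is small uniformly rather than in the mean.
That argument also rests on cut-off equations, for which see the book
\cite{Kr18}. Both papers estimate only the solution they construct.

The present proof uses none of this apparatus. We quote three classical
tools, in which $H$ does not appear: the maximum principle and solvability
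for Pucci's equation, the weak Harnack inequality, and the Crandall--Ishii
lemma.

A compactness proof of the estimate seems to meet two obstacles. Operators
that are merely measurable in $t$ need not have a strongly convergent
subsequence, and the error made by freezing $x$ is multiplied by $D^2v$,
which is not under control. Both obstacles disappear if one only tries to
show that the \emph{increments in $x$} of the limit function satisfy
Pucci's inequalities. We double the space variable, with penalty
$n|x-y|^2/2$, before passing to the limit. Then only matrices of size
$O(n)$ enter the equation. On these the error of freezing is small in
$L_{d+1}$, and a solution of Pucci's equation absorbs it. Time is not
doubled, so the frozen operator is evaluated twice at the same $t$ and
drops out. The resulting estimate presupposes no smoothness, so that the
solution can be taken directly from Perron's method.

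The individual devices are known. Compactness followed by iteration is
Caffarelli's method \cite{Ca}. Gradient estimates are derived from
extremal inequalities for increments in \cite[Chapter 5]{CC} and, for
blow-up limits, by Serra \cite{Se}. Correcting by a solution of Pucci's
equation is standard since \cite{CCKS}. Such a correction is combined with
doubling of $x$ already in \cite[Section 4]{Kr14}, and the bound on the
Hessians at a maximum of the doubled function is used to remove a cut-off
in \cite[Section 3]{Kr18u}. Perron's method for viscosity solutions is
due to Ishii \cite{Is}. The idea of obtaining continuity of the Perron
solution from the weak Harnack inequality is due, in the elliptic case, to
Koike \cite{Ko}; see also \cite{Mo}.

The results are stated in Section \ref{s2}. Section \ref{s3} lists the
three tools and their first consequences. The compactness argument is in
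Section \ref{s4}, the iteration in Section \ref{s5}, and the construction
of the solution in Section \ref{s6}.

\section{Main results}\label{s2}

Fix $\delta\in(0,1]$, $K_0\ge0$, and $R_0\in(0,1]$. Let $\bS_\delta$ consist
of the matrices in $\bS$ with eigenvalues in $[\delta,\delta^{-1}]$, and
put
$$
|M|=(\tr M^2)^{1/2},\qquad \cP(M)=\max_{a\in\bS_\delta}\tr(aM).
$$
We call a function $F$ of $M$, and possibly of other variables,
\emph{elliptic} if
$$
F(M+M')-F(M)\le\cP(M')\quad\text{for all }M,M'\in\bS .
$$
Such a function is nondecreasing and Lipschitz in $M$, with constant
$\sqrt d/\delta$. Mollification shows that a Lipschitz function whose
gradient lies in $\bS_\delta$ almost everywhere is elliptic.

\begin{assumption}\label{a1}
The function $H$ is measurable in $z$ and elliptic. For an increasing
continuous function $\omega$ with $\omega(0)=0$ we always have
$$
|H(s,q,M,z)-H(s',q',M,z)|\le\omega(|s-s'|+|q-q'|).
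$$
\end{assumption}

Let $B_R(x)$ be the open ball in $\bR^d$ with center $x$ and radius $R$,
and let $C_R(t,x)=(t,t+R^2)\times B_R(x)$. We write $B_R=B_R(0)$ and
$C_R=C_R(0,0)$, denote averages by $\fint$, and set
$$
f_\kappa=\sup_{R\le R_0,\ z\in\bR^{d+1}}R^{2-\kappa}
\Big(\fint_{C_R(z)}|f|^{d+1}\Big)^{1/(d+1)} .
$$

Let $\alpha=\alpha(d,\delta)\in(0,1)$ be the exponent in Lemma \ref{osc},
and put $\kappa_1=1+\alpha/2$. Fix any $\kappa\in(1,\kappa_1]$, and take
$\theta=\theta(\kappa,d,\delta)\in(0,1]$ from Theorem \ref{flat}.

\begin{assumption}\label{a2}
There are a measurable function $\bar H(z)\ge0$ with $\bar H_\kappa<\infty$
and an elliptic function $F(M,z)$, measurable in $z$ and with $F(0,z)=0$,
that have the following properties.

(i) For all $s,q,M,z$,
$$
|H(s,q,M,z)-F(M,z)|\le K_0(|s|+|q|)+\bar H(z).
$$

(ii) For all $R\in(0,R_0]$, $(t_0,x_0)\in\bR^{d+1}$, and $M\in\bS$,
\begin{equation}\label{vmo}
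\fint_{C_R(t_0,x_0)}\Big|F(M,t,x)-\fint_{B_R(x_0)}F(M,t,y)\,dy\Big|
\,dx\,dt\le\theta|M| .
\end{equation}
\end{assumption}

\begin{remark}
These assumptions follow from those of \cite{Kr14}. There $F$ is in
addition positively homogeneous of degree one, and \eqref{vmo} is imposed
for $|M|=1$.
\end{remark}

As usual, $W^{1,2}_p$ is the space of functions $\phi$ with
$\phi,\partial_t\phi,D\phi,D^2\phi\in L_p$. For $p\ge d+1$ its elements
are continuous. We write $\phi\in C^{1,2}$ if these four functions are
continuous. We say that $\phi$ \emph{touches $u$ from above} at $z_0$ if
$\phi(z_0)=u(z_0)$ and $\phi\ge u$ in a neighborhood of $z_0$ in
$\bR^{d+1}$. Touching from below is defined in the same way.

\begin{definition}\label{def}
An upper semicontinuous function $u$ on an open set $Q$ is a
\emph{subsolution} of \eqref{eq} if
$$
\elimsup_{z\to z_0}\,(\partial_t\phi+H[\phi])(z)\ge0
$$
whenever $\phi$ is of class $W^{1,2}_{d+1}$ near a point $z_0\in Q$ and
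touches $u$ from above at $z_0$. A lower semicontinuous function is a
\emph{supersolution} if $\eliminf(\partial_t\phi+H[\phi])\le0$ whenever
$\phi$ touches it from below. A \emph{solution} is a function that is both.
The same terms are used for other equations of this form.
\end{definition}

\begin{remark}\label{sym}
Two observations will be used repeatedly. First, replacing $u$, $H$, $F$
with $-u$, $-H(-s,-q,-M,z)$, $-F(-M,z)$ preserves the assumptions and
interchanges subsolutions and supersolutions. Second, by Assumption
\ref{a1}, adding to $\phi$ a function that is small in $C^{1,2}$ changes
$\partial_t\phi+H[\phi]$ by a uniformly small amount.
\end{remark}

\begin{remark}\label{cks}
Our solutions are the $L_{d+1}$-viscosity solutions of \cite{CKS}, and
hence are $L_p$-viscosity solutions for all $p\ge d+1$. The only point to
check is that one-sided neighborhoods of $z_0=(t_0,x_0)$ may be used. Let
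$v$ be a solution. Suppose that $v-\phi$ attains its maximum over
$\bar C_r(z_0)$ at $z_0$, and that
$\partial_t\phi+H(v,D\phi,D^2\phi,\cdot)\le-c<0$ a.e.\ in $C_r(z_0)$. Put
$\psi=\phi+\gamma|z-z_0|^2+\eta/(t-t_0)$, choosing first $\gamma>0$ and
then $\eta>0$ small. Then $\psi$ satisfies the same inequality with $c/2$,
and $v-\psi$ has a maximum in the open cylinder $C_r(z_0)$. At that point
$\psi$ plus a constant touches $v$ from above, contrary to Definition
\ref{def}.
\end{remark}

For a cylinder $Q=(t_1,t_2)\times\Omega$ let
$\partial'Q=\partial Q\setminus(\{t_1\}\times\Omega)$ be its parabolic
boundary, and let
$$
[v]_{C^\kappa(Q)}=\sup\frac{|v(t,x)-v(t',x)|}{|t-t'|^{\kappa/2}}
+\sup\frac{|Dv(t,x)-Dv(t,y)|}{|x-y|^{\kappa-1}},
$$
with suprema over pairs of distinct points of $Q$. We write
$v\in C^\kappa(Q)$ if $v$ and $Dv$ are bounded and this seminorm is finite.

Let $\Omega\subset\bR^d$ be a bounded $C^2$ domain, $T\in(0,\infty)$, and
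$\Omega_T=(0,T)\times\Omega$. Assumptions \ref{a1} and \ref{a2} are in
force in both theorems below. The first one contains the main theorem of
\cite{Kr14}.

\begin{theorem}\label{main}
For any $g\in W^{1,2}_\infty(\Omega_T)\cap C(\bar\Omega_T)$ there exists
$v\in C^\kappa_{\loc}(\Omega_T)\cap C(\bar\Omega_T)$ that equals $g$ on
$\partial'\Omega_T$ and is an $L_p$-viscosity solution of \eqref{eq} in
$\Omega_T$ for every $p\ge d+1$. If $0<r<R\le R_0$ and
$C_R(z_0)\subset\Omega_T$, then
\begin{equation}\label{est}
[v]_{C^\kappa(C_r(z_0))}\le N(R-r)^{-\kappa}\sup_{C_R(z_0)}|v|
+N\bar H_\kappa,
\end{equation}
where $N=N(d,\delta,K_0,\kappa)$.
\end{theorem}

The regularity assertions do not depend on how $v$ is found.

\begin{theorem}\label{reg}
Let $0<r<R\le R_0$. Every bounded solution $v$ of \eqref{eq} in $C_R(z_0)$
belongs to $C^\kappa(C_r(z_0))$ and satisfies \eqref{est} with
$N=N(d,\delta,K_0,\kappa)$.
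\end{theorem}

\section{Auxiliary results}\label{s3}

In this section and the next, constants $N$ depend only on $d$ and
$\delta$ unless we say otherwise. For $K\ge0$ put
$$
\cL_Ku=\partial_tu+\cP(D^2u)+K|Du| .
$$
This operator is subadditive and positively homogeneous. For open $Q$, let
$\cS_K(Q)$ be the set of upper semicontinuous $u$ such that
$\cL_K\phi(z)\ge0$ whenever $\phi\in C^{1,2}$ touches $u$ from above at
$z\in Q$. The next three theorems are the results that we quote.

\begin{theorem}\label{abp}
Let $Q$ be a bounded cylinder whose base is a $C^2$ domain, and let
$0\le f\in L_{d+1}(Q)$.

{\rm(i)} If $u\in W^{1,2}_{d+1,\loc}(Q)\cap C(\bar Q)$ and $\cL_Ku\ge-f$
a.e., then $u\le\sup_{\partial'Q}u+N\|f\|_{L_{d+1}(Q)}$, where
$N=N(d,\delta,K,Q)$.

{\rm(ii)} There is $w\in W^{1,2}_{d+1,\loc}(Q)\cap C(\bar Q)$ such that
$\cL_Kw=-f$ a.e.\ and $w=0$ on $\partial'Q$.
\end{theorem}

Part (i) is the parabolic Aleksandrov estimate \cite{Kr76,Ts}. For (ii)
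see \cite[Theorem 2.8]{CKS}. By (i), applied to $w$ and to $-w$, we have
$0\le w\le N\|f\|_{L_{d+1}(Q)}$.

\begin{theorem}\label{wh}
There are $\sigma,\beta\in(0,1)$, $N\ge1$, and an open box
$\Gamma\subset C_1$, all depending only on $d$ and $\delta$, such that for
any bounded $u\in\cS_1(C_1)$ and any constant $m\ge\sup_{C_1}u$,
$$
\Big(\fint_\Gamma(m-u)^\beta\Big)^{1/\beta}\le N\inf_{C_\sigma}(m-u).
$$
\end{theorem}

This is the weak Harnack inequality of Krylov and Safonov \cite{KS} in its
viscosity form \cite{Wa}. For continuous $u$ it can be read from
\cite[Theorem 3.1]{KST}, after reversing time and dilating so that the
coefficient of $|Du|$ becomes small. (For $\cL_K$, test functions of class
$C^{1,2}$ and of class $W^{1,2}_{d+1}$ give the same continuous
subsolutions \cite{CKS}.) For semicontinuous $u$, use the sup-convolutions
$\sup_{z'}\{u(z')-k|z-z'|^2\}$. They are continuous, decrease to $u$, and
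belong to $\cS_1(C_{1-\eta}(\eta^2,0))$ for large $k$. It remains to let
$k\to\infty$ and then $\eta\downarrow0$.

Let $\bar J^+u(z)$ be the set of limits of
$(\partial_t\psi_k,D\psi_k,D^2\psi_k)(z_k)$, where $z_k\to z$ and
$\psi_k\in C^{1,2}$ touches $u$ from above at $z_k$. Touching from below
gives $\bar J^-u(z)$.

\begin{theorem}\label{ci}
Let $U,-V\in\cS_1(Q)$, $\phi\in C^{1,2}$, and $n>0$. Suppose that
$$
U(t,x)-V(t,y)-\phi(t,x)-n|x-y|^2/2
$$
has a local maximum at $(\hat t,\hat x,\hat y)$, where
$(\hat t,\hat x),(\hat t,\hat y)\in Q$. Put $q=n(\hat x-\hat y)$. Then
there are $b\in\bR$ and $X,Y\in\bS$ such that $-3nI\le X\le Y\le3nI$ and
$$
(b,q,X)\in\bar J^+(U-\phi)(\hat t,\hat x),\qquad
(b,q,Y)\in\bar J^-V(\hat t,\hat y).
$$
\end{theorem}

This is the Crandall--Ishii lemma \cite[Theorem 8.3]{CIL} with time
reversed. That theorem requires a one-sided bound on the time derivatives
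of touching functions when their space derivatives are bounded, and the
condition $U,-V\in\cS_1(Q)$ provides it.

We now draw three consequences.

\begin{lemma}\label{strong}
If $u\in W^{1,2}_{d+1,\loc}(Q)$ and $\partial_tu+H[u]\ge0$
{\rm(}respectively $\le0${\rm)} a.e., then $u$ is a subsolution
{\rm(}respectively a supersolution{\rm)} of \eqref{eq} in $Q$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the first case. Suppose that $\phi$
touches $u$ from above at $z_0$ and $\partial_t\phi+H[\phi]\le-3c<0$ a.e.\
near $z_0$. Take $\tau>0$ with $\omega(\tau)\le c$, and put $K=c/\tau$.
Dividing the segment $[q,q']$ into pieces of length at most $\tau$ gives
$$
|H(s,q,M,z)-H(s',q',M,z)|\le2c+K|q-q'|\quad\text{if }|s-s'|\le\tau .
$$
Hence $\cL_K(u-\phi)\ge c$ a.e.\ near $z_0$. For small $\gamma>0$ the
function $\psi=u-\phi-\gamma|z-z_0|^2$ then satisfies $\cL_K\psi\ge0$ near
$z_0$ and has a strict local maximum at $z_0$. This contradicts Theorem
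\ref{abp}(i).
\end{proof}

\begin{lemma}\label{corr}
Let $F$ be elliptic with $F(0,\cdot)=0$, and let $u$ be a subsolution of
\begin{equation}\label{sub}
\partial_tu+F[u]+K|Du|+f=0
\end{equation}
in $Q$. Let $e\ge0$ be a measurable function, and let
$w\in W^{1,2}_{d+1,\loc}(Q)$ satisfy $\cL_Kw\le-f-e$ a.e. Then $u-w$ is a
subsolution of \eqref{sub} with $-e$ in place of $f$, and
$u-w\in\cS_K(Q)$.
\end{lemma}

\begin{proof}
If $\phi$ touches $u-w$ from above, then $\psi=\phi+w$ touches $u$ from
above, and almost everywhere
\[
\partial_t\psi+F[\psi]+K|D\psi|+f\le\partial_t\phi+F[\phi]+K|D\phi|-e
\le\cL_K\phi.\qedhere
\]
\end{proof}

The third consequence is the usual H\"older estimate, stated so that it
also applies to a Perron envelope.

\begin{lemma}\label{osc}
There is $\alpha=\alpha(d,\delta)\in(0,1)$ with the following property.
Let $KR\le1$, and let $v,w$ be bounded functions on $Q=C_R(z)$, with $w$
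continuous. Suppose that $-v-w\in\cS_K(Q)$ and that $v$ is the supremum of
a family of bounded functions $u$ such that $u-w\in\cS_K(Q)$. Then
$$
\osc_{C_r(z)}v\le N(r/R)^\alpha\osc_Qv+N\osc_Qw,\qquad 0<r\le R .
$$
\end{lemma}

\begin{proof}
We may assume that $z=0$ and $0\le w\le\eta:=\osc_Qw$. Fix $r\le R$, put
$2m=\osc_{C_r}v$, and subtract a constant from $v$ and all $u$ so that
$|v|\le m$ in $C_r$. Let $\Gamma_r=\{(r^2t,rx):(t,x)\in\Gamma\}$. By
Theorem \ref{wh} and scaling, there is $\nu=\nu(d,\delta)\in(0,1)$ such
that a bounded element of $\cS_K(C_r)$ that is at most $m$ in $C_r$, and
is nonpositive on half of $\Gamma_r$ in measure, is at most $(1-\nu)m$ in
$C_{\sigma r}$.

If $v\le0$ on half of $\Gamma_r$, this applies to every $u-w$ and gives
$v\le(1-\nu)m+\eta$ in $C_{\sigma r}$. Otherwise it applies to $-v-w$ and
gives the same bound for $-v$. In either case
$$
\osc_{C_{\sigma r}}v\le(1-\nu/2)\osc_{C_r}v+\eta .
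$$
Now iterate, and choose $\alpha\in(0,1)$ with $\sigma^\alpha\ge1-\nu/2$.
\end{proof}

\section{Main estimate}\label{s4}

We write
$$
|\partial_tu+F[u]|\le K|Du|+f
$$
if $u$ is a subsolution of \eqref{sub} and a supersolution of
$\partial_tu+F[u]-K|Du|-f=0$. Put $\|f\|=(\fint_{C_1}|f|^{d+1})^{1/(d+1)}$.
Affine functions always depend on $x$ only.

\begin{theorem}\label{flat}
There are $N_1=N_1(d,\delta)$ and, for each $\kappa\in(1,\kappa_1]$,
numbers $\rho\in(0,1)$ and $\theta\in(0,1]$ depending only on
$\kappa,d,\delta$, with the following property. Let $F(M,z)$ be elliptic
and measurable in $z$, with $F(0,\cdot)=0$, and let \eqref{vmo} hold for
the cylinder $C_1$ and all $M$. Let $u\in C(\bar C_1)$ and $f\ge0$ satisfy
$$
|u|\le1,\qquad\|f\|\le\theta,\qquad
|\partial_tu+F[u]|\le\theta|Du|+f\quad\text{in }C_1 .
$$
Then $|u-\ell|\le\rho^\kappa$ in $\bar C_\rho$ for an affine function
$\ell$ with $|D\ell|\le N_1$.
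\end{theorem}

We need two lemmas. The first is the key to the proof. Note that the
functions $\Phi_n$ in it need not converge or have a common modulus of
continuity.

\begin{lemma}\label{double}
Let $\Phi_n(M,t)$, $n\ge1$, be continuous and elliptic. Let $U_n,V_n$ be
continuous functions on an open set $Q$ that converge uniformly to $U,V$,
with $U_n,-V_n\in\cS_1(Q)$. Suppose that, for $z\in Q$ and
$\psi\in C^{1,2}$ with $|D\psi(z)|+|D^2\psi(z)|<n^2$,
\begin{equation}\label{frozen}
\begin{aligned}
(\partial_t\psi+\Phi_n[\psi])(z)&\ge0
&&\text{if $\psi$ touches $U_n$ from above at $z$},\\
(\partial_t\psi+\Phi_n[\psi])(z)&\le0
&&\text{if $\psi$ touches $V_n$ from below at $z$}.
\end{aligned}
\end{equation}
Then $U-V\in\cS_0(Q)$.
\end{lemma}

\begin{proof}
Let $\phi\in C^{1,2}$ touch $U-V$ from above at $z_0=(t_0,x_0)$. After
adding $|z-z_0|^4$ to $\phi$, we have $U-V<\phi$ at all other points of a
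compact neighborhood $\Delta\times B\subset Q$ of $z_0$. Let
$(t_n,x_n,y_n)$ maximize
$$
U_n(t,x)-V_n(t,y)-\phi(t,x)-n|x-y|^2/2
$$
over $\Delta\times B\times B$. The value at $(t_0,x_0,x_0)$ tends to zero.
Therefore $x_n-y_n\to0$, and $U-V\ge\phi$ at every limit point of
$(t_n,x_n)$. Thus $(t_n,x_n,y_n)\to(t_0,x_0,x_0)$.

For large $n$ the maximum is interior, and we take $b_n,q_n,X_n,Y_n$ from
Theorem \ref{ci}. Since $q_n,X_n,Y_n$ are $O(n)$, for large $n$
condition \eqref{frozen} and the continuity of $\Phi_n$ give
$$
b_n+\partial_t\phi+\Phi_n(X_n+D^2\phi,t_n)\ge0\ge b_n+\Phi_n(Y_n,t_n),
$$
where the derivatives of $\phi$ are taken at $(t_n,x_n)$. Subtracting, and
using ellipticity and $X_n\le Y_n$, we get $\cL_0\phi(t_n,x_n)\ge0$. Hence
$\cL_0\phi(z_0)\ge0$.
\end{proof}

The second lemma is a version of the classical argument with difference
quotients \cite[Chapter 5]{CC}. For its last step compare
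\cite[Lemma 4.3]{JS}.

\begin{lemma}\label{incr}
Let $u\in C(\bar C_{1/2})$ and $|u|\le1$, and put
$$
u_h(t,x)=\big(u(t,x+h)-u(t,x)\big)/|h|,\qquad0<|h|\le1/4 .
$$
Suppose that $\pm u$ and all $\pm u_h$ belong to $\cS_0(C_{1/4})$. Then
there is an affine $\ell$ such that $|D\ell|\le N_1$ and
$|u-\ell|\le N_1r^{1+\alpha}$ in $\bar C_r$ for all $r<1/16$, where
$N_1=N_1(d,\delta)$.
\end{lemma}

\begin{proof}
\emph{Step 1. The space variables.} Put $\xi(t,x)=1/4-\max(\sqrt t,|x|)$.
Let $\xi|u_h|$ attain its maximum over $\bar C_{1/4}$ at $z=(t,x)$. Suppose
that this maximum is positive, and put $R=\xi(z)/2$. In
$C_R(z)\subset C_{1/4}$ we have $\xi\ge R$, and so $|u_h|\le2|u_h(z)|$. By
Lemma \ref{osc} with $w=0$, there is $\tau=\tau(d,\delta)\in(0,1)$ such
that the oscillation of $u_h$ over $\bar C_{\tau R}(z)$ is at most
$|u_h(z)|/2$.

Let $m$ be the least integer with $m|h|>\tau R$. The numbers
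$u_h(t,x+jh)$, $0\le j<m$, have the same sign and modulus at least
$|u_h(z)|/2$. Their sum telescopes, so its modulus is at most $2/|h|$.
Hence $|u_h(z)|\le4/(m|h|)\le4/(\tau R)$, and therefore
$\xi|u_h|\le8/\tau$ in $\bar C_{1/4}$.

Thus $|u_h|\le N$ in $C_{1/8}$ for all $h$. By Lemma \ref{osc} again, the
$u_h$ are uniformly H\"older continuous in $\bar C_{1/16}$. Letting
$h\to0$ along the coordinate axes, we see that $Du$ exists and
\begin{equation}\label{grad}
|Du(0,0)|\le N,\qquad|Du-Du(0,0)|\le Nr^\alpha
\quad\text{in }\bar C_r,\quad r<1/16 .
\end{equation}

\emph{Step 2. The time variable.} Put $\ell(x)=u(0,0)+Du(0,0)\cdot x$, and
let $\tilde u$ be either of the functions $\pm(u-\ell)\in\cS_0(C_{1/4})$.
Fix $r<1/16$. By \eqref{grad}, for a suitable $N$,
$$
\osc_{\bar B_r}\tilde u(t,\cdot)<A:=Nr^{1+\alpha},\qquad0\le t\le r^2 .
$$
Take $s\in(0,r^2]$ and $\eta>0$, and put
$\psi=Ar^{-2}(|x|^2-2dt/\delta)+\eta/t$. The function $\tilde u-\psi$
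attains its maximum over $(0,s]\times\bar B_r$. The maximum is not
interior, since $\cL_0\psi<0$. It is not at a point with $|x|=r$, since
the value at $(t,0)$ is larger. So it is attained for $t=s$, and
$$
\tilde u-\psi\le\min_{\bar B_r}\tilde u(s,\cdot)+(1+2d/\delta)A
\quad\text{in }(0,s]\times\bar B_r .
$$
Let $\eta\downarrow0$ and then $(t,x)\to(0,0)$. The left-hand side tends
to zero, so $\tilde u(s,\cdot)\ge-(1+2d/\delta)A$ in $\bar B_r$. This
holds for both signs, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Take $N_1$ from Lemma \ref{incr}, and choose $\rho<1/16$ so that
$N_1\rho^{1+\alpha}\le\rho^\kappa/2$. Suppose that no $\theta$ works. Let
$\cN_n$ be a $(1/n)$-net in the ball $\{|M|\le n^2\}$, with $k_n<\infty$
elements. Let $F_n,u_n,f_n$ be a counterexample for
$\theta=\theta_n:=(n^3k_n)^{-(d+1)}$.

\emph{Step 1. Freezing $x$.} Put $\bar F_n(M,t)=\fint_{B_1}F_n(M,t,y)\,dy$.
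Since $|F_n-\bar F_n|\le N|M|$, condition \eqref{vmo} yields
$$
\|F_n(M,\cdot)-\bar F_n(M,\cdot)\|\le N|M|\theta_n^{1/(d+1)}\le N/(nk_n),
\qquad M\in\cN_n .
$$
Let $\Phi_n(M,t)$ be the mollification of $\bar F_n$ in $t$ with a
nonnegative kernel. We take the kernel so narrow that
$\|\Phi_n(M,\cdot)-\bar F_n(M,\cdot)\|\le1/(nk_n)$ for $M\in\cN_n$. Then
$\Phi_n$ is continuous and elliptic, and $\Phi_n(0,t)=0$. The function
$$
e_n(t,x)=n^2\theta_n+\sup_{|M|\le n^2}|F_n(M,t,x)-\Phi_n(M,t)|
$$
is at most $N/n+\sum_{M\in\cN_n}|F_n(M,t,x)-\Phi_n(M,t)|$. Hence
$\|e_n\|\le N/n$.

\emph{Step 2. Absorbing the errors.} By Theorem \ref{abp} there is $w_n$
with $\cL_1w_n=-f_n-e_n$ in $C_1$ and $0\le w_n\le N/n$. We apply Lemma
\ref{corr}, with $K=\theta_n\le1$, to $u_n$ and, by symmetry, to $-u_n$.
It shows that $\pm u_n-w_n\in\cS_1(C_1)$. Since
$$
|F_n(M,t,x)-\Phi_n(M,t)|+\theta_n|q|\le e_n(t,x)
\quad\text{for }|q|+|M|<n^2,
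$$
it also shows that \eqref{frozen} holds in $C_1$ for $U_n=u_n-w_n$ and
$V_n=u_n+w_n$.

\emph{Step 3. The limit.} By Lemma \ref{osc}, the oscillation of $u_n$
over $\bar C_r(z)$ is at most $N(r^\alpha+1/n)$ for $z\in\bar C_{1/2}$ and
$r\le1/2$. As each $u_n$ is continuous, the sequence is equicontinuous on
$\bar C_{1/2}$. Along a subsequence, $u_n$, $U_n$, and $V_n$ converge
uniformly on $\bar C_{1/2}$ to the same function $u$.

Since $\Phi_n$ does not depend on $x$, the hypotheses of Lemma \ref{double}
remain true in $C_{1/4}$ if either $U_n$ or $V_n$ is translated in $x$ by
$h$, $|h|\le1/4$. Since $\Phi_n(0,t)=0$, they also remain true if either
of them is replaced with zero. Lemma \ref{double}, used along the
subsequence, gives $\pm u_h,\pm u\in\cS_0(C_{1/4})$. By Lemma \ref{incr},
$|u-\ell|\le\rho^\kappa/2$ in $\bar C_\rho$ for an affine $\ell$ with
$|D\ell|\le N_1$. Then $|u_n-\ell|\le\rho^\kappa$ in $\bar C_\rho$ for
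some $n$, a contradiction.
\end{proof}

\section{Estimating the $C^\kappa$-seminorm of solutions}\label{s5}

Take $N_1,\rho,\theta$ from Theorem \ref{flat}, and put
$$
N_2=N_1/(1-\rho^{\kappa-1}),\qquad c_0=\theta/(2N_2+2).
$$

\begin{lemma}\label{point}
Let $R\le R_0$ and $K_0R\le c_0$. Let $v\in C(\bar C_R(z_0))$ be a solution
of \eqref{eq} in $C_R(z_0)$, $z_0=(t_0,x_0)$, and let $A>0$ satisfy
$$
A\ge R^{-\kappa}\sup_{C_R(z_0)}|v|+2\bar H_\kappa/\theta .
$$
Then $Dv(z_0)$ exists, $|Dv(z_0)|\le N_2AR^{\kappa-1}$, and for $r\le R$
\begin{equation}\label{taylor}
|v(t,x)-v(z_0)-Dv(z_0)\cdot(x-x_0)|\le NAr^\kappa
\quad\text{in }\bar C_r(z_0),
\end{equation}
where $N=N(d,\delta,\kappa)$.
\end{lemma}

\begin{proof}
We may assume that $z_0=0$. Since $|v|\le AR^\kappa\le AR^{\kappa-1}$,
Assumption \ref{a2}(i) gives
\begin{equation}\label{ineq}
|\partial_tv+F[v]|\le K_0|Dv|+K_0AR^{\kappa-1}+\bar H\quad\text{in }C_R .
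\end{equation}
Put $r_k=\rho^kR$. Starting with $\ell_0=0$, we construct affine functions
$\ell_k$ such that
\begin{equation}\label{ind}
|v-\ell_k|\le Ar_k^\kappa\quad\text{in }\bar C_{r_k},\qquad
|D\ell_{k+1}-D\ell_k|\le N_1Ar_k^{\kappa-1}.
\end{equation}
Suppose that $\ell_0,\dots,\ell_k$ are found, so that
$|D\ell_k|\le N_2AR^{\kappa-1}$. Write $r=r_k$ and
$\lambda=Ar^{\kappa-2}$, and set
\begin{gather*}
u(t,x)=\frac{v(r^2t,rx)-\ell_k(rx)}{Ar^\kappa},\qquad
\tilde F(M,t,x)=\lambda^{-1}F(\lambda M,r^2t,rx),\\
f(t,x)=\lambda^{-1}\big[K_0(N_2+1)AR^{\kappa-1}+\bar H(r^2t,rx)\big].
\end{gather*}
Then $|u|\le1$ in $\bar C_1$, and \eqref{ineq} gives
$|\partial_tu+\tilde F[u]|\le K_0r|Du|+f$ in $C_1$. The function
$\tilde F$ is elliptic, vanishes at $M=0$, and satisfies \eqref{vmo} for
$C_1$. Also $K_0r\le\theta$ and
$$
\|f\|\le K_0(N_2+1)R+\bar H_\kappa/A\le\theta .
$$
So Theorem \ref{flat} provides an affine $\ell$, and
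$\ell_{k+1}(x)=\ell_k(x)+Ar^\kappa\ell(x/r)$ completes the induction.

By \eqref{ind}, the vectors $D\ell_k$ converge to some $q$, and
$|q-D\ell_k|\le N_2Ar_k^{\kappa-1}$ for all $k\ge0$. Moreover
$|v(0,0)-\ell_k(0)|\le Ar_k^\kappa$. Hence
$$
|v(t,x)-v(0,0)-q\cdot x|\le(2+N_2)Ar_k^\kappa\quad\text{in }\bar C_{r_k}.
$$
Thus $q=Dv(0,0)$, and \eqref{taylor} holds with $N=(2+N_2)\rho^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
We may assume that $v\not\equiv0$. Put
$$
R_1=\frac{c_0(R-r)}{2+K_0},\qquad
A=R_1^{-\kappa}\sup_{C_R(z_0)}|v|+2\bar H_\kappa/\theta .
$$
For $z\in C_r(z_0)$ we have $\bar C_{R_1}(z)\subset C_R(z_0)$, and Lemma
\ref{point} applies in $C_{R_1}(z)$. In particular,
$$
|v|\le AR_1^\kappa,\qquad|Dv|\le N_2AR_1^{\kappa-1}
\quad\text{in }C_r(z_0).
$$
It suffices to bound the two quotients in the definition of
$[v]_{C^\kappa(C_r(z_0))}$ by $NA$. For $|t-t'|>R_1^2$ and for
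$|x-y|>R_1/2$, this follows from the last display. For $|t-t'|\le R_1^2$
it follows from \eqref{taylor} at the earlier of the two points. Finally,
let $h=|x-y|\le R_1/2$. By \eqref{taylor}, the first-order Taylor
polynomials of $v(t,\cdot)$ at $x$ and at $y$ differ by at most
$NAh^\kappa$ on $B_h(x)\subset B_{2h}(y)$. So their gradients differ by at
most $NAh^{\kappa-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

By Theorem \ref{reg} and Remark \ref{cks}, we only have to find a solution
$v\in C(\bar\Omega_T)$ that equals $g$ on $\partial'\Omega_T$. We extend
$g$ as an even function of $t$ and work in $Q=(-T,T)\times\Omega$, so that
$t=0$ needs no separate treatment. Note that $\bar H\in L_{d+1}(Q)$,
because $\bar H_\kappa<\infty$.

Take a constant $c\ge0$ such that $\cL_{K_0}(\pm g)+K_0|g|\le c$ a.e.\ in
$Q$. Let $w\ge0$ be given by Theorem \ref{abp}(ii) with $K=K_0$ and
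$f=\bar H+c$, and put $W=e^{K_0(T-t)}w$. Then $W=0$ on $\partial'Q$ and
$\cL_{K_0}W+K_0W\le-\bar H-c$. By Assumption \ref{a2}(i), the functions
$g_\pm=g\pm W$ satisfy
$$
\pm(\partial_tg_\pm+H[g_\pm])\le\cL_{K_0}(W\pm g)+K_0(W+|g|)+\bar H\le0
\quad\text{a.e.}
$$
By Lemma \ref{strong}, $g_-$ is a subsolution and $g_+$ is a supersolution
of \eqref{eq} in $Q$.

Let $\cU$ be the set of subsolutions $u\in C(\bar Q)$ of \eqref{eq} such
that $g_-\le u\le g_+$. It contains $g_-$. It is closed under finite
maxima, since a function that touches a maximum from above touches one of
its terms. Define
$$
v=\sup_{u\in\cU}u .
$$
Then $v$ is lower semicontinuous. Since $g_-\le v\le g_+$, it is continuous
and equal to $g$ at the points of $\partial'Q$. Below, $B\subset Q$ is a
closed ball in $\bR^{d+1}$ with center $z_0$ and sufficiently small radius
$r\le1$.

\emph{Step 1. $v$ is a supersolution.} Suppose that $\phi$ touches $v$ from
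below at $z_0\in Q$ and that $\partial_t\phi+H[\phi]\ge\varepsilon>0$ a.e.\
near $z_0$. Such a $\phi$ cannot touch the supersolution $g_+$ from below
at $z_0$, so $\phi(z_0)<g_+(z_0)$. For small $\gamma>0$ the function
$$
\psi=\phi+\gamma(r^2/2-|z-z_0|^2)
$$
satisfies $\psi\le g_+$ and $\partial_t\psi+H[\psi]\ge0$ a.e.\ in $B$. By
Lemma \ref{strong}, it is a subsolution inside $B$. On $\partial B$ we
have $\psi<v$. By compactness, $\psi<u$ on $\partial B$ for some $u$ that
is a maximum of finitely many elements of $\cU$. The function equal to
$\max(u,\psi)$ in $B$ and to $u$ elsewhere then belongs to $\cU$. It
exceeds $v$ at $z_0$, which is impossible.

\emph{Step 2. $v$ is continuous in $Q$.} Put
$f=\bar H+K_0\sup_Q(|g|+W)$, and let $w_1$ be given by Theorem
\ref{abp}(ii) with this $f$ and $K=K_0$. Every $u\in\cU$ is a subsolution
of \eqref{sub}, so $u-w_1\in\cS_{K_0}(Q)$ by Lemma \ref{corr}. By Step 1
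and symmetry, also $-v-w_1\in\cS_{K_0}(Q)$. Given $z_0=(t_0,x_0)\in Q$ and
a small $r$, apply Lemma \ref{osc} with $z=(t_0-r^2/2,x_0)$ and
$R=\sqrt r$. We obtain
$$
\osc_{C_r(z)}v\le Nr^{\alpha/2}\sup_Q|v|+N\osc_{C_R(z)}w_1\to0
\quad\text{as }r\downarrow0 .
$$
Since $C_r(z)$ is a neighborhood of $z_0$, the function $v$ is continuous
at $z_0$.

\emph{Step 3. $v$ is a subsolution.} Suppose that $\phi$ touches $v$ from
above at $z_0\in Q$ and that $\partial_t\phi+H[\phi]\le-\varepsilon<0$
a.e.\ near $z_0$. Given $\gamma>0$, choose $u\in\cU$ with
$u(z_0)>v(z_0)-\gamma r^2$. Then
$$
m:=\min_B\big(\phi+\gamma|z-z_0|^2-u\big)\in[0,\gamma r^2).
$$
On $\partial B$ the expression in parentheses is at least $\gamma r^2$.
Hence $\psi=\phi+\gamma|z-z_0|^2-m$ touches $u$ from above at an interior
point of $B$. But for small $\gamma$ we have
$\partial_t\psi+H[\psi]\le-\varepsilon/2$ a.e.\ in $B$, which is impossible
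because $u$ is a subsolution.

Thus $v$ is a solution of \eqref{eq} in $Q$. It is continuous on
$Q\cup\partial'Q\supset\bar\Omega_T$ and equals $g$ on
$\partial'\Omega_T$. \qed

\end{document}
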